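\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rnm}{R_{\rm nor}}
\newcommand{\est}{\widehat{\theta}(X;\Theta,f)}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of Approximate Admissibility for Regularized
Estimators in the Gaussian Sequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider estimating a normal mean that lies in a closed convex set.
\citet{Cha14} showed that no estimator improves on constrained least squares
by more than a universal factor at every point of the set, and \citet{CGZ17}
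extended this to convex penalties. We give a short proof of the extended
theorem from the Cram\'er--Rao and Gaussian Poincar\'e inequalities. It raises
the admissibility constant from $6.05\times10^{-6}$ to $0.19$, against a known
upper bound of $1/2$. The earlier proof tacitly uses that the penalty is
bounded below, and the statement is false with no such condition. Our argument
covers every convex penalty, with a constant that has the optimal order of
dependence on the rate at which the penalty can tend to $-\infty$.
\end{abstract}

\section{Introduction}

In the Gaussian sequence model one observes $X=\theta+Z$, where $Z$ is a
standard normal vector in $\R^n$, and estimates $\theta$ under squared
Euclidean loss. Structural knowledge is expressed by a nonempty closed convex
set $\Theta\subseteq\R^n$ containing $\theta$ and by a convex penalty
$f:\Theta\to\R$. These lead to the estimator
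\begin{equation}\label{eq:est}
  \est:=\argmin_{\alpha\in\Theta}
  \Big\{\tfrac12\|X-\alpha\|^2+f(\alpha)\Big\}.
\end{equation}
The case $f\equiv0$ is the constrained least squares estimator (LSE), while
$\Theta=\R^n$ with an $\ell_1$ penalty gives the LASSO with orthogonal design.
As the definition presupposes, we take the minimum in \eqref{eq:est} to be
attained for every value of $X$. This is automatic when $f$ is lower
semicontinuous.

Such estimators need not be admissible, as the James--Stein phenomenon shows,
and they can be far from minimax. \citet{Cha14} identified a weaker property
that the LSE always has. For an estimator $d$, that is, a measurable map
$\R^n\to\R^n$, write $R_d(\theta):=\E\|d(\theta+Z)-\theta\|^2$. Call $d_0$
\emph{$C$-admissible} over $\Theta$ if for each estimator $d$ some
$\theta\in\Theta$ satisfies $C\,R_{d_0}(\theta)\le R_d(\theta)$.

\begin{theorem}[\citealp{Cha14}]\label{thm:cha}
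For some universal $C>0$, the LSE is $C$-admissible over $\Theta$ whatever the
dimension $n$ and the closed convex set $\Theta$.
\end{theorem}

\citet[Theorem 1.2]{CGZ17} extended this to the estimators \eqref{eq:est},
with $C=6.05\times10^{-6}$. Their proof combines localized Gaussian widths,
concentration of the loss, a small-ball lower bound for the Bayes risk, and a
separate testing argument for the case of small risk. \citet{KPR23} later found
a simpler proof of Theorem~\ref{thm:cha}, and report $1/C$ of order $10^2$.
They show by the probabilistic method that the variance of the LSE is
comparable to a local minimax risk, and they use Brouwer's theorem to locate a
parameter with small bias. They also remark that for compact $\Theta$ their
argument applies to any Lipschitz estimator.

The purpose of this note is to give a shorter proof that treats penalties and
unbounded sets directly. One correction to the statement is needed first.
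\citet{CGZ17} state their theorem for every real-valued convex $f$, but their
proof uses $\inf_\Theta f>-\infty$: the center of their prior nearly maximizes,
over $\theta\in\Theta$, a quantity that is at least $-f(\theta)$. Some
condition of this kind is necessary. If
\begin{equation}\label{eq:lin}
  \Theta=\R\quad\text{and}\quad f(\alpha)=k\alpha,
\end{equation}
then $\est=X-k$ has constant risk $1+k^2$ while $X$ has constant risk $1$, so
no positive $C$ works for all $k$. To cover all penalties we introduce
\[
  \kappa=\kappa(\Theta,f):=\inf\big\{t\ge0:\ \alpha\mapsto f(\alpha)+t\|\alpha\|
  \text{ is bounded below on }\Theta\big\}.
\]
This number is finite, because a convex function has an affine minorant. It is
zero whenever $f$ is bounded below, and so for every nonnegative penalty and
for every bounded $\Theta$.

\begin{theorem}\label{thm:main}
Let $c_0:=1/(3+\sqrt5)=0.1909\ldots$. For every $n\ge1$, every closed convex
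$\Theta\subseteq\R^n$ and every convex $f:\Theta\to\R$, the estimator $\est$ is
$C$-admissible over $\Theta$ for all
\[
  0<C<\frac{c_0}{1+\kappa^2}.
\]
In particular, it is $0.19$-admissible whenever $f$ is bounded below.
\end{theorem}

The last sentence is the theorem of \citet{CGZ17} with its implicit hypothesis
made explicit, and it contains Theorem~\ref{thm:cha}.

\subsection{Consequences for the normalized minimax risk}

Following \citet{CGZ17}, define
\[
  \Rnm(\Theta;f):=\inf_d\,\sup_{\theta\in\Theta}
  \frac{R_d(\theta)}{\E_\theta\|\est-\theta\|^2},
\]
where $0/0$ is read as $1$ and a positive number divided by $0$ as $+\infty$.
For $k\ge0$, let $C^*(k)$ be the infimum of $\Rnm(\Theta;f)$ over all
$n,\Theta,f$ with $\kappa(\Theta,f)\le k$. The next result shows that
Theorem~\ref{thm:main} is within a factor $3+\sqrt5$ of the best possible for
every $k$.

\begin{theorem}\label{thm:const}
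For every $k\ge0$,
\[
  \frac{c_0}{1+k^2}\le C^*(k)\le\min\Big\{\frac12,\ \frac1{1+k^2}\Big\}.
\]
\end{theorem}

The upper bound $1/2$ is due to \citet{CGZ17}. We do not know the exact value
of $C^*(0)$.

\subsection{Outline of the proof}

As in the first two proofs, we exhibit a prior for which $\est$ is Bayes up to
a constant factor. Our prior is the sampling distribution of the estimator
itself at a suitable point $a$. Write $R(a)$ and $V(a)$ for the risk and the
variance of the estimator at $a$. There are three steps.
\begin{enumerate}
\item Under this prior, the average risk of $\est$ is at most
  $\frac{3+\sqrt5}{2}R(a)$, by the triangle inequality.
\item The average risk of every estimator is at least $\frac12V(a)$, by the
  Cram\'er--Rao and Poincar\'e inequalities.
\item For every $s>\kappa$ one can choose $a$ with $R(a)\le(1+s^2)V(a)$, by
  minimizing one explicit function.
\end{enumerate}

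The plan of finding a point of small bias, and comparing the variance there
with a lower bound for all estimators, is due to \citet{KPR23}. Priors that are
images of a Gaussian vector under an optimization map appear in \citet{Cha14}
and \citet{CGZ17}. The bound in Step~2 is a special case of a bound of
\citet[Corollary 1.3]{KO24} for priors with a finite Poincar\'e constant, and
we prove it directly in a few lines. What we add is the minimization in Step~3
and the observation that these three steps suffice. No concentration
inequality, packing, testing bound or fixed point theorem is used, and small
and large risks are handled together.

Section~\ref{sec:risk} states Steps~1 and~3. Section~\ref{sec:main} carries out
Step~2 and deduces Theorem~\ref{thm:main}, and Section~\ref{sec:const} proves
Theorem~\ref{thm:const}. The statements of Section~\ref{sec:risk} are proved in
Section~\ref{sec:proofs}.

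\section{Bias and Risk of $\est$}\label{sec:risk}

Fix $\Theta$ and $f$, and abbreviate $T(x):=\widehat\theta(x;\Theta,f)$. For a
random vector $U$ put $\Var U:=\E\|U-\E U\|^2$. For an estimator $d$ and any
$\theta\in\R^n$, not necessarily in $\Theta$, let
\[
  m_d(\theta):=\E\,d(\theta+Z),\qquad V_d(\theta):=\Var d(\theta+Z),
\]
so that $R_d(\theta)=V_d(\theta)+\|m_d(\theta)-\theta\|^2$. We drop the
subscript when $d=T$, and we write $b(\theta):=m(\theta)-\theta$ for the bias
of $T$. Finally, with $Z'$ an independent copy of $Z$, let
\[
  \xi_a:=T(a+Z')\qquad(a\in\R^n).
\]
This random vector takes its values in $\Theta$, even if $a\notin\Theta$.

\begin{theorem}\label{thm:risk}
\leavevmode
\begin{enumerate}
\item For every $a\in\R^n$ we have
  $\E R(\xi_a)\le\frac{3+\sqrt5}{2}\,R(a)<\infty$.
\item For every $s>\kappa$ there is $a\in\R^n$ with
  $\|b(a)\|\le s\sqrt{V(a)}$, and hence $R(a)\le(1+s^2)V(a)$.
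\end{enumerate}
\end{theorem}

Part~1 plays the role of the smoothness estimate for the risk in
\citet[Lemma 2.2]{CGZ17}. Part~2 replaces the fixed point argument of
\citet{KPR23}. For unbounded $\Theta$ an exactly unbiased point need not exist:
the LSE on $[0,\infty)$ has positive bias everywhere. The proof of Part~2
perturbs a function by a norm, in the manner of \citet{Eke74}, and then applies
the Cram\'er--Rao inequality, whose use in admissibility proofs goes back to
\citet{HL51}.

We also need three classical facts, whose proofs are included for completeness.
The first two are due to \citet{Mor65} and the third is the Cram\'er--Rao
inequality. Below, $D$ denotes the Jacobian matrix, $\|\cdot\|_F$ the Frobenius
norm, and
\[
  e(x):=\min_{\alpha\in\Theta}\Big\{\tfrac12\|x-\alpha\|^2+f(\alpha)\Big\},
  \qquad F(\theta):=\E\,e(\theta+Z).
\]

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}
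\item For all $x,y\in\R^n$,
  \begin{equation}\label{eq:firm}
    \big\|T(x)-T(y)-\tfrac12(x-y)\big\|\le\tfrac12\|x-y\|.
  \end{equation}
  In particular $T$ is $1$-Lipschitz, and $R$ is finite everywhere.
\item The function $F$ is finite and differentiable, with $\nabla F=-b$.
\item If $R_d$ is finite at some point, then $m_d$ is finite and continuously
  differentiable on $\R^n$, and
  \begin{equation}\label{eq:cr}
    \|Dm_d(\theta)\|_F^2\le V_d(\theta)\qquad\text{for all }\theta\in\R^n.
  \end{equation}
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The one result we quote without proof is the Gaussian Poincar\'e inequality: if
$g:\R^n\to\R^n$ is locally Lipschitz and $\E\|g(Z)\|^2<\infty$, then
\begin{equation}\label{eq:poin}
  \Var g(Z)\le\E\|Dg(Z)\|_F^2 .
\end{equation}
See \citet[Theorem 3.20]{BLM13}, applied to each coordinate of $g$. The usual
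cutoff and mollification pass from $C^1$ to locally Lipschitz functions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $s>\kappa$ by $C=c_0/(1+s^2)$. Take $a$ from
Theorem~\ref{thm:risk}(2) and put $\xi:=\xi_a$. We claim that every estimator
$d$ satisfies
\begin{equation}\label{eq:bayes}
  V(a)\le2\,\E R_d(\xi).
\end{equation}
We may assume that the right side is finite. Then Lemma~\ref{lem:facts}(3)
applies to $d$, and $m_d(\xi)$ is square integrable because $\xi$ and
$m_d(\xi)-\xi$ are. Apply \eqref{eq:poin} to $g(z):=m_d(T(a+z))$. Since $T$ is
$1$-Lipschitz, the chain rule gives $\|Dg(z)\|_F\le\|(Dm_d)(T(a+z))\|_F$ for
almost every $z$. With \eqref{eq:cr} this yields
\[
  \Var m_d(\xi)\le\E\|Dm_d(\xi)\|_F^2\le\E V_d(\xi).
\]
Splitting $\xi$ as $m_d(\xi)+(\xi-m_d(\xi))$, we obtain
\[
  V(a)=\Var\xi\le2\Var m_d(\xi)+2\,\E\|\xi-m_d(\xi)\|^2\le2\,\E R_d(\xi),
\]
which is \eqref{eq:bayes}.

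Now Theorem~\ref{thm:risk} and \eqref{eq:bayes} give
\[
  C\,\E R(\xi)\le\frac{c_0}{1+s^2}\cdot\frac{3+\sqrt5}{2}\,R(a)
  \le\frac12V(a)\le\E R_d(\xi).
\]
The left side is finite and $\xi$ takes values in $\Theta$. So the strict
inequality $R_d(\theta)<C\,R(\theta)$ cannot hold for every $\theta\in\Theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

If $\est$ is $C$-admissible with $C\le1$, then $\Rnm(\Theta;f)\ge C$. The lower
bound therefore follows from Theorem~\ref{thm:main}. The example
\eqref{eq:lin} has $\kappa=k$ and shows that $C^*(k)\le1/(1+k^2)$.

For the bound $1/2$ we recall the example of \citet{CGZ17}. Let
$\Theta=[-r,r]$ and $f\equiv0$. Under any $\theta\in\Theta$, the LSE equals
each endpoint with probability at least $p:=\mathbb P\{Z>2r\}$. Hence
\[
  R(\theta)\ge p\big[(\theta-r)^2+(\theta+r)^2\big]\ge4p\,\theta^2 .
\]
The estimator $d\equiv0$ has risk $\theta^2$, so $\Rnm(\Theta;0)\le1/(4p)$,
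and this tends to $1/2$ as $r\downarrow0$. \qed

\section{Proofs of Theorem \ref{thm:risk} and Lemma \ref{lem:facts}}
\label{sec:proofs}

We begin with the lemma, on which the theorem relies.

\begin{proof}[Proof of Lemma \ref{lem:facts}]
\textbf{1.} The objective in \eqref{eq:est} is $1$-strongly convex, so
\[
  \tfrac12\|x-T(y)\|^2+f(T(y))\ge
  \tfrac12\|x-T(x)\|^2+f(T(x))+\tfrac12\|T(x)-T(y)\|^2 .
\]
Adding the same inequality with $x$ and $y$ exchanged gives
$\langle x-y,T(x)-T(y)\rangle\ge\|T(x)-T(y)\|^2$. Completing the square turns
this into \eqref{eq:firm}.

\textbf{2.} Using $T(x)$ as a competitor in the definition of $e(y)$ gives
\[
  e(y)-e(x)-\langle x-T(x),y-x\rangle\le\tfrac12\|y-x\|^2 .
\]
Exchanging $x$ and $y$, and using $\langle T(y)-T(x),y-x\rangle\le\|y-x\|^2$,
shows that the same left side is at least $-\frac12\|y-x\|^2$. Thus $e$ grows
at most quadratically and $F$ is finite. Taking $x=\theta+Z$ and $y=x+h$ and
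averaging, we get
$|F(\theta+h)-F(\theta)+\langle b(\theta),h\rangle|\le\frac12\|h\|^2$.

\textbf{3.} If $R_d(\theta_0)<\infty$, write
$m_d(\theta_0+h)=\E\big[d(\theta_0+Z)\exp(\langle h,Z\rangle-\|h\|^2/2)\big]$.
The Cauchy--Schwarz inequality justifies differentiating repeatedly in $h$
under the expectation, and gives
$\partial_jm_d(\theta)=\E[Z_j\,d(\theta+Z)]$. Since $1,Z_1,\dots,Z_n$ are
orthonormal in $L^2$, Bessel's inequality applied to each coordinate of
$d(\theta+Z)$ gives \eqref{eq:cr}. (There is nothing to prove if
$V_d(\theta)=\infty$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
\textbf{1.} The vectors $U:=T(a+Z)-a$ and $U':=\xi_a-a$ are independent, and
each has mean $b(a)$ and second moment $R(a)$. By \eqref{eq:firm} with
$x=\xi_a+Z$ and $y=a+Z$,
\[
  T(\xi_a+Z)-\xi_a=\big(U-\tfrac12U'\big)+W,
  \qquad\text{where }\|W\|\le\tfrac12\|U'\|.
\]
Since $\E\|U-\frac12U'\|^2=\frac54R(a)-\|b(a)\|^2$, the triangle inequality in
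$L^2$ gives
\[
  \E R(\xi_a)=\E\|T(\xi_a+Z)-\xi_a\|^2
  \le\Big(\frac{\sqrt5}{2}+\frac12\Big)^2R(a)=\frac{3+\sqrt5}{2}\,R(a).
\]

\textbf{2.} We take $a$ to be a minimizer over $\R^n$ of the continuous
function
\[
  H(\theta):=F(\theta)+s\|b(\theta)\|+s\|\theta\| .
\]
To see that one exists, choose $t\in(\kappa,s)$ and $K$ such that
$f(\alpha)\ge-t\|\alpha\|-K$ on $\Theta$. The inequality
$\|\alpha\|\le\|x\|+\|x-\alpha\|$ gives $e(x)\ge-t\|x\|-K-t^2/2$. Hence
$H(\theta)\ge(s-t)\|\theta\|-K'$ for a constant $K'$, and $H$ tends to
$+\infty$ at infinity.

If $b(a)=0$ we are done. Otherwise move from $a$ in the direction
$u:=b(a)/\|b(a)\|$. Because $\nabla F=-b$ and $Db=Dm-I$, the right derivatives
of the three terms of $H$ in this direction are, respectively,
\[
  -\|b(a)\|,\qquad s\big(\langle u,Dm(a)u\rangle-1\big),
  \qquad\text{and at most }s .
\]
Their sum is nonnegative, since $a$ is a minimizer. Therefore, by
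\eqref{eq:cr},
\[
  \|b(a)\|\le s\,\langle u,Dm(a)u\rangle\le s\,\|Dm(a)\|_F\le s\sqrt{V(a)} .
  \qedhere
\]
\end{proof}

\end{document}
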